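\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\net}{\varsigma^{\mathcal R}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Strict Majorities and Strong Peer Selection\\ in Planar Metric Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee is Condorcet-winning if no majority of voters prefers one challenger to all of its members. De Azevedo and Hennebelle proved that in the plane, under the $\ell_1$ and $\ell_\infty$ norms, some three voters form such a committee, even against a challenger placed anywhere. They derived this \emph{strong peer selection} theorem from the bound $1/2$ for three-point strong $\varepsilon$-nets for axis-parallel rectangles, and they conjectured that this bound is tight.

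We disprove the conjecture. Every finite planar set contains three points that meet all axis-parallel rectangles holding more than $71/143$ of the set. Three peers can therefore hold every challenger to a $71/143<1/2$ fraction of the voters, and so can three members of an arbitrary candidate set. We also prove that three is the optimal size for strong peer selection: there are eleven voters among whom every pair loses six votes to some challenger. Finally, if a tie counts as a defeat, three is also the optimal size for general planar elections under both norms.
\end{abstract}

\section{Introduction}

An election may have no candidate who withstands every majority challenge, but a small committee always does. Elkind, Lang, and Saffidine~\cite{ELS} introduced this relaxation, in which a voter supports a challenger only if she prefers it to each committee member. Five members suffice for arbitrary rankings~\cite{SNL}. One expects to need fewer when voters and candidates are points of a two-dimensional policy space and rankings follow distance.

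De Azevedo and Hennebelle~\cite{AH} studied this setting when the committee is drawn from the electorate. Their main theorem says that, under the $\ell_1$ and $\ell_\infty$ norms, three voters can hold any point of the plane to at most half of the votes. It rests on a piercing statement: some three points of a finite planar set meet every axis-parallel rectangle that contains more than half of the set.

Their theorem leaves room in two directions. It allows the challenger to tie, and it does not say whether the third member is needed. We answer both questions for strong peer selection. Three voters can always win by a fixed positive margin, and two voters can lose by one.

\subsection{Our Results}

Table~\ref{tab:results} lists the new bounds, in the notation of Section~\ref{sec:prelim}.

\runin{Three points beat the threshold $1/2$.}
Our main result is $\net_3\le 71/143$; see Theorem~\ref{thm:net}. This improves the bound $\net_3\le1/2$ of~\cite{AH} and refutes the conjecture, stated in the conclusion of that paper, that equality holds. It also confirms their conjecture that $\net_4<1/2$.

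\runin{Three members win a strict majority.}
Under the $\ell_1$ and $\ell_\infty$ norms, some three voters hold every challenger in the plane to a $71/143$ fraction of the electorate; see Theorem~\ref{thm:peer}. The same fraction is achievable in general planar elections under these norms; see Theorem~\ref{thm:general}.

\runin{Two members do not.}
In strong peer selection, a challenger may take $6/11$ of the votes from every pair; see Theorem~\ref{thm:twopeers}. The optimal committee size is therefore exactly three, however ties are counted. For general planar elections, we give an instance in which every pair loses at least half of the votes; see Theorem~\ref{thm:twocands}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Quantity & Earlier bound & This work\\
\midrule
$\net_3$ & $\le 1/2$ \cite{AH} & $\le 71/143$\\
$\net_4$ & $\le 1/2$ \cite{AAG} & $\le 71/143$\\
$\PF(3)$, and hence $\PP(3)$ & $\le 1/2$ \cite{AH} & $\le 71/143$\\
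$\RR(3)$ & $<0.616$ \cite{SNL,CRW} & $\le 71/143$\\
$\PF(2)$ & & $\ge 6/11$\\
$\RR(2)$ & & $\ge 1/2$\\
\bottomrule
\end{tabular}
\caption{Bounds for strong rectangular nets, and for planar elections under $\ell_1$ and $\ell_\infty$.}
\label{tab:results}
\end{table}

Section~\ref{sec:nets} presents the net theorem, whose complete proof is in Appendix~\ref{apx:nets}. Section~\ref{sec:apps} applies it to elections, and Section~\ref{sec:two} gives the two lower bounds.

\subsection{Related work}

Constant bounds on the size of Condorcet-winning sets follow from work of Jiang, Munagala, and Wang~\cite{JMW}. Charikar et al.~\cite{CLRVW} obtained six, and Song, Nguyen, and Lin~\cite{SNL} obtained five. Lassota, Vetta, and von Stengel~\cite{LVS} showed that four candidates suffice in the plane under $\ell_1$ and $\ell_\infty$, and that one does not. Geist~\cite{Geist} found a profile with six voters and six candidates in which every pair is tied or beaten. Theorem~\ref{thm:twocands} achieves the same size in the plane.

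Small strong nets for rectangles were introduced by Ashok, Azmi, and Govindarajan~\cite{AAG}, who proved $\net_3\le9/16$. The closest work to ours is~\cite{AH}, which proved $6/13\le\net_3\le1/2$ and defined strong peer selection. Like those papers, we build nets from extreme points and split points. We choose them with a sliding slab, whereas~\cite{AH} uses a fixed grid. For weak nets and arbitrary convex ranges, He~\cite{He} recently proved that the three-point constant is exactly $1/2$, so that three candidates suffice under $\ell_2$.

Our passage from nets to general elections uses the equilibrium lottery of~\cite{SNL}, in the form given by Charikar, Ramakrishnan, and Wang~\cite{CRW}. Nets for balls centered at voters were used earlier by Sonar, Suri, and Xue~\cite{SSX} for a different committee objective.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Metric elections.}
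Voters form a finite set $V\subseteq\mathbb R^2$, and $d$ is the $\ell_1$ or the $\ell_\infty$ distance. The map $(x,y)\mapsto(x+y,x-y)$ turns the first distance into the second, so each result needs a proof for only one of them. A challenger $c$ \emph{captures} a voter $v$ from a committee $K$ if $d(v,c)<d(v,k)$ for all $k\in K$. We call $K$ \emph{Condorcet-winning} if each permitted challenger captures at most half of the voters, and \emph{strictly Condorcet-winning} if each captures fewer than half. The first convention is that of~\cite{AH}. The second is the original one of~\cite{ELS}.

\runin{Election games.}
We keep the notation of~\cite{AH}. In a \emph{general election} ($\RR$), the committee and the challenger come from a finite candidate set $C\subseteq\mathbb R^2$. \emph{Peer selection} ($\PP$) is the case $C=V$. In \emph{strong peer selection} ($\PF$), the committee comes from $V$ and the challenger is any point of the plane. We write $\RR(k)$, $\PP(k)$, and $\PF(k)$ for the least $\gamma$ such that every instance has a committee of size at most $k$ from which no challenger captures more than $\gamma|V|$ voters. Clearly $\PP(k)\le\PF(k)$.

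\runin{Strong nets.}
All rectangles are axis-parallel and may be degenerate. The constant $\net_k$ is the least $\varepsilon$ such that every finite $P\subseteq\mathbb R^2$ has a subset of size at most $k$ meeting each rectangle that contains more than $\varepsilon|P|$ points of $P$.

\section{Strong Rectangular $\varepsilon$-nets}
\label{sec:nets}

We state the main theorem for weighted points, since Section~\ref{sec:apps} applies it to a lottery over candidates.

\begin{theorem}
\label{thm:net}
Let $P\subseteq\mathbb R^2$ be a finite set with nonnegative weights of total $1$. There are at most three points of $P$ that together meet every rectangle of weight greater than $71/143$. In particular, $\net_4\le\net_3\le71/143$.
\end{theorem}

\begin{proof}[Proof sketch]
Below the threshold $1/2$, two heavy rectangles can be disjoint, so there is no point common to all of them. We first discard thin strips around the two median lines. A heavy rectangle that avoids a remaining point must then miss one of the two half-planes that start at this point and face away from the center. We call these half-planes \emph{caps}. It suffices to find three points such that any selection of one cap per point covers slightly more than half of the weight.

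To find them, slide a vertical slab across the plane, keeping the weight outside it equal to the amount we need to cover. The slab divides the plane into the four parts of Figure~\ref{fig:frame}. A \emph{guard} is a point whose caps contain two adjacent parts. The lowest point of $N$ is always a guard, and as the slab moves it switches from the western side to the eastern side. The same holds for the highest point of $S$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[black!8] (-3,-2) rectangle (-1.2,2);
\fill[black!8] (1.2,-2) rectangle (3,2);
\fill[black!22] (-1.2,0.8) rectangle (1.2,2);
\fill[black!22] (-1.2,-2) rectangle (1.2,-0.7);
\draw (-1.2,-2)--(-1.2,2) (1.2,-2)--(1.2,2);
\draw[dotted] (-3,0)--(3,0) (0,-2)--(0,2);
\node at (-2.1,0.4) {$W$}; \node at (2.1,0.4) {$E$};
\node at (-0.5,1.45) {$N$}; \node at (0.5,-1.4) {$S$};
\fill (0.8,0.8) circle (2.5pt); \fill (-0.7,-0.7) circle (2.5pt);
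\draw[->] (0.8,0.8)--(0.8,1.5); \draw[->] (0.8,0.8)--(1.6,0.8);
\draw[->] (-0.7,-0.7)--(-0.7,-1.4); \draw[->] (-0.7,-0.7)--(-1.6,-0.7);
\end{tikzpicture}
\caption{A slab with two opposite guards. The arrows point into their caps.}
\label{fig:frame}
\end{figure}

Between the two switches we have opposite guards, and at each switch we have three guards. In one case, the slab can be placed so that two opposite guards fall only slightly short, and a third point in $W$ or $E$ covers the difference. In the other case, we start from the three guards at a switch and replace some of them by points chosen in trimmed parts. Appendix~\ref{apx:nets} gives the complete proof.
\end{proof}

\section{$\varepsilon$-nets and Metric Condorcet Problems}
\label{sec:apps}

We apply Theorem~\ref{thm:net} twice, first to the voters and then to the candidates.

\runin{Strong Peer Selection.}
Here we use the reduction of~\cite{AH}, and we repeat its short proof.

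\begin{theorem}
\label{thm:peer}
On the plane, under the $\ell_1$ and $\ell_\infty$ norms, $\PP(3)\le\PF(3)\le71/143$.
\end{theorem}

\begin{proof}
Use the $\ell_1$ norm, and let $K\subseteq V$ be given by Theorem~\ref{thm:net} with equal weights. Fix a challenger $c$ and a member $k\in K$. By symmetry, suppose that $c_x-k_x\ge|c_y-k_y|$. A voter with $v_x\le k_x$ satisfies
\[
d(v,c)-d(v,k)\ge(c_x-k_x)-|c_y-k_y|\ge0,
\]
so every captured voter has $v_x>k_x$. The bounding rectangle of the captured voters thus misses each $k\in K$. It therefore contains at most a $71/143$ fraction of $V$.
\end{proof}

\runin{General Metric Elections.}
The next lemma is due to~\cite{SNL,CRW}, and we include a proof. Let $B(v,r)$ be the closed ball of radius $r$ around $v$. Given a distribution $p$ on $C$ and $\gamma\in(0,1)$, call $c$ \emph{close} for $v$ if $p\bigl(B(v,d(v,c))\bigr)<\gamma$.

\begin{lemma}
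\label{lem:lottery}
For every $\gamma\in(0,1)$, there is a distribution $p$ on $C$ under which each candidate is close for at most $\gamma|V|$ voters.
\end{lemma}

\begin{proof}
Let $F_c$ be the set of distributions under which $c$ is close for at most $\gamma|V|$ voters. This set is closed, because closeness is an open condition on $p$. Under any $p$, the candidates close for $v$ lie in the ball through the farthest of them, so their total probability is less than $\gamma$. Averaging over voters shows that $p\in F_c$ for some $c$ in the support of $p$. The Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM} states that closed subsets of a simplex with this covering property have a common point.
\end{proof}

\begin{theorem}
\label{thm:general}
On the plane, under the $\ell_1$ and $\ell_\infty$ norms, $\RR(3)\le71/143$.
\end{theorem}

\begin{proof}
Use the $\ell_\infty$ norm, whose balls are rectangles. Fix $\gamma\in(71/143,1)$ and take $p$ from Lemma~\ref{lem:lottery}. For each voter $v$, let $B_v$ be the smallest closed ball around $v$ with $p(B_v)\ge\gamma$. Theorem~\ref{thm:net}, applied to $C$ with weights $p$, gives a committee $K$ of size at most three that meets every $B_v$.

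If $c$ captures $v$ from $K$, then $d(v,c)$ is smaller than the radius of $B_v$, so $c$ is close for $v$. Hence $c$ captures at most $\gamma|V|$ voters. There are finitely many committees, so we may let $\gamma$ decrease to $71/143$.
\end{proof}

\section{The Two-Candidate Case}
\label{sec:two}

We now show that the third member cannot be dropped from Theorems~\ref{thm:peer} and~\ref{thm:general}.

\begin{theorem}
\label{thm:twopeers}
On the plane, under the $\ell_1$ and $\ell_\infty$ norms, $\PF(2)\ge6/11$. Hence three is the least committee size that guarantees a Condorcet-winning set in strong peer selection.
\end{theorem}

\begin{proof}
Use the $\ell_1$ norm. Place eleven voters at three \emph{inner} locations $\ell,r,t$ and three \emph{outer} locations $w,e,s$, as in the table below. The challengers are $c_\ell=(-1,0)$, $c_r=(1,0)$, $c_t=(0,1)$, and $c_0=(0,-3)$. The entries are distances.
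\[
\begin{array}{lc|rrrrrr|rrrr}
\text{location}&\text{voters}&\ell&r&t&w&e&s&c_\ell&c_r&c_t&c_0\\\hline
\ell=(-2,0)&1&0&4&4&11&15&12&1&3&3&5\\
r=(2,0)&1&4&0&4&15&11&12&3&1&3&5\\
t=(0,2)&3&4&4&0&15&15&12&3&3&1&5\\
w=(-10,-3)&2&11&15&15&0&20&17&12&14&14&10\\
e=(10,-3)&2&15&11&15&20&0&17&14&12&14&10\\
s=(0,-10)&2&12&12&12&17&17&0&11&11&11&7
\end{array}
\]
Consider a committee of at most two voters.
\begin{itemize}
\item If all members are inner, then $c_0$ captures the six outer voters.
\item If all members are outer, then $c_0$ captures the five inner voters and the two voters at an unused outer location.
\item If the members are at $\ell$ and at an outer location, then $c_\ell$ captures the four voters at $r$ and $t$. It also captures the two voters at an unused location among $e$ and $s$. The case of $r$ is symmetric.
\item If the members are at $t$ and at an outer location, then $c_t$ captures the voters at $\ell$ and $r$ and the four voters at the unused outer locations.
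\end{itemize}
In each case at least six voters are captured. All the inequalities used are strict, so they survive a small perturbation that makes the voters distinct and their rankings strict. The last assertion now follows from Theorem~\ref{thm:peer}.
\end{proof}

\begin{theorem}
\label{thm:twocands}
On the plane, under the $\ell_1$ and $\ell_\infty$ norms, $\RR(2)\ge1/2$. Moreover, three is the least committee size that guarantees a strictly Condorcet-winning set in general elections.
\end{theorem}

\begin{proof}
Use the $\ell_\infty$ norm and the candidates
\begin{align*}
a_1&=(-7,12),&a_2&=(-12,-7),&a_3&=(7,-12),\\
b_1&=(0,15),&b_2&=(-15,0),&b_3&=(0,-15).
\end{align*}
The six voters and their distances are as follows.
\[
\begin{array}{l|rrrrrr}
&a_1&b_1&a_2&b_2&a_3&b_3\\\hline
u_1=(11,2)&18&13&23&26&14&17\\
u_2=(-9,5)&7&10&12&6&17&20\\
u_3=(-5,-9)&21&24&7&10&12&6\\
v_1=(1,3)&9&12&13&16&15&18\\
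v_2=(-5,-1)&13&16&7&10&12&14\\
v_3=(3,-2)&14&17&15&18&10&13
\end{array}
\]
With indices modulo three, the rankings are
\begin{align*}
u_i&:\ b_i\succ a_{i-1}\succ b_{i-1}\succ a_i\succ a_{i+1}\succ b_{i+1},\\
v_i&:\ a_i\succ b_i\succ a_{i+1}\succ a_{i-1}\succ b_{i+1}\succ b_{i-1}.
\end{align*}
The profile is invariant under shifting all indices, so there are five pairs to check. Candidate $b_3$ captures $u_1,u_3,v_3$ from each of $\{a_1,a_2\}$, $\{a_1,b_2\}$, and $\{a_2,b_2\}$. Candidate $a_1$ captures $u_2,v_1,v_3$ from $\{b_1,a_2\}$. Candidate $a_2$ captures $u_3,v_2,v_3$ from $\{b_1,b_2\}$.

Thus no committee of size at most two is strictly Condorcet-winning. By Theorem~\ref{thm:general}, size three always suffices.
\end{proof}

\section{Conclusion}

Under the $\ell_1$ and $\ell_\infty$ norms, the committee size for strong peer selection in the plane is exactly three. For general planar elections it is exactly three when a tie counts as a defeat. In both settings the guarantee holds with a margin that does not depend on the number of voters.

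We were unable to settle two questions. The first is the value of $\net_3$, which now lies between $6/13$ and $71/143$. We see no reason for our upper bound to be sharp. The second is whether a pair always suffices in ordinary peer selection, or even in general planar elections when ties favor the committee. Theorem~\ref{thm:twopeers} needs a free challenger and Theorem~\ref{thm:twocands} needs ties, so neither rules this out. If pairs do suffice in general elections, then Theorem~\ref{thm:twocands} gives $\RR(2)=1/2$.

\appendix
\section{Deferred details for Strong Rectangular $\varepsilon$-nets}
\label{apx:nets}

\noindent\textbf{Caps and secure sets.}
Fix $g=1/24$. A Borel measure $\nu$ on the plane is \emph{admissible} if
\begin{itemize}
\item its support is compact and avoids both coordinate axes;
\item it vanishes on every horizontal and every vertical line;
\item its total mass is $2-g$; and
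\item each of the four half-planes bounded by an axis has mass at most $1$.
\end{itemize}
We call these half-planes the northern, southern, western, and eastern \emph{halves}. Each has mass at least $1-g$. Reflections in the axes and quarter turns preserve admissibility. We write $|Z|$ for $\nu(Z)$, and inclusions between sets are understood up to null sets. A lowest point of a set $Z$ of positive mass means a lowest point of the support of $\nu$ restricted to $Z$, and likewise for the other directions.

A point $p$ off the axes has two \emph{caps}. These are the open axis-parallel half-planes that have $p$ on their boundary and do not contain the origin. For example, if $p$ is in the northeast quadrant, its \emph{vertical cap} is $\{y>p_y\}$ and its \emph{horizontal cap} is $\{x>p_x\}$. A set of points is \emph{secure} if, however one cap is selected at each of its points, the selected caps have a union of mass at least $1$. We say that a point \emph{supplies} $Z$ if its selected cap contains $Z$.

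\begin{proposition}
\label{prop:secure}
The support of an admissible measure contains a secure set of at most three points.
\end{proposition}

Fix an admissible $\nu$, and choose $\epsilon,L>0$ so that its support lies in $\{|x|>\epsilon,\ |y|<L\}$. A point is \emph{available} if it lies in the support or is one of the four \emph{dummy points} $(\pm\epsilon,\pm L)$. The vertical cap of a dummy point is null, so deleting it from a secure set leaves a secure set. It therefore suffices to find a \emph{secure triple}, meaning a secure set of at most three available points.

A \emph{frame} $(N,S,W,E)$ consists of four pairwise disjoint Borel sets, contained in the northern, southern, western, and eastern halves, respectively. They need not cover the plane. An \emph{NE-guard} is an available point of the northeast quadrant whose vertical cap contains $N$ and whose horizontal cap contains $E$. Guards for the other three corners are defined in the same way. When they exist, we denote them by $p_{NE},p_{NW},p_{SE},p_{SW}$.

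The following lemma is a variant of the split-point lemmas of~\cite{AAG,AH}.

\begin{lemma}
\label{lem:split}
Let $Z$ be a Borel subset of the western half, and let $\alpha,\beta\ge0$ satisfy $\alpha+\beta<|Z|$. There is a support point $a$ in the western half such that the parts of $Z$ north, south, and west of $a$ have masses at least $\alpha$, $\beta$, and $|Z|-\alpha-\beta$, respectively.
\end{lemma}

\begin{proof}
Use two horizontal lines to remove the top mass $\alpha$ and the bottom mass $\beta$ from $Z$. Take an easternmost point of what remains.
\end{proof}

Taking $\alpha=\beta=|Z|/3$ gives a point each of whose caps contains at least a third of the mass of $Z$. We call it a \emph{balanced point} of $Z$. By symmetry, any set of positive mass inside one of the four halves has a balanced point.

\runin{Completing guards to a secure triple.}

\begin{lemma}[Two opposite guards]
\label{lem:opposite}
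Suppose that a frame has NE- and SW-guards. If
\[
|W|+|N|=1,\qquad |E|\ge|N|,\qquad |N|+|S|=1-h,\qquad |W|\ge3h>0,
\]
then there is a secure triple.
\end{lemma}

\begin{proof}
Take the two guards and a balanced point of $W$. The point $p_{NE}$ supplies $N$ or $E$, and either has mass at least $|N|$. If $p_{SW}$ supplies $W$, the total is at least $|N|+|W|=1$. If it supplies $S$, the total is at least $|N|+|S|+|W|/3\ge1$.
\end{proof}

\begin{lemma}[Two adjacent guards]
\label{lem:adjacent}
Suppose that a frame has NW- and NE-guards and that $|W|+|E|=1$. If $1-|N|\le(1-g)/3$, then there is a secure triple.
\end{lemma}

\begin{proof}
Take the two guards and a balanced point of the southern half. Either the guards supply both $W$ and $E$, or one of them supplies $N$. In the second case, the third point adds mass at least $(1-g)/3$ outside $N$.
\end{proof}

Since $g=1/24$, we have $(1-g)/3>7g$. In the next two lemmas we may therefore assume that
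\begin{equation}
\label{eq:small}
1-|N|>7g.
\end{equation}

\begin{lemma}[Three guards]
\label{lem:three}
Suppose that a frame has NW-, NE-, and SW-guards, and that
\[
|W|+|E|=1,\qquad |N|+|S|=1-h,\qquad |W|+|N|\ge1.
\]
Suppose also that either $h=g$, or else $0<h\le2g$ and $|N|\le|W|$. Then there is a secure triple.
\end{lemma}

\begin{proof}
Assume \eqref{eq:small}, and put $u=|W|+|N|-1\ge0$. Then $|E|=|N|-u$, so
\begin{equation}
\label{eq:deficit}
|S|+\min\{|N|,|E|\}=1-h-u.
\end{equation}
Let $\beta=h$ if $u\ge2h$, and let $\beta=h+u$ otherwise. Put $m=|W|-h-\beta$.

We claim that $m\ge h+u$. Since $|W|=1+u-|N|$, this is equivalent to $1-|N|\ge2h+\beta$. If $u\ge2h$, then $2h+\beta=3h\le6g$, and \eqref{eq:small} proves the claim. If $u<2h$, then $2h+\beta<5h$. For $h=g$, we again use \eqref{eq:small}. In the remaining case, $|N|\le|W|$ gives $|N|\le(1+u)/2<1/2+h$. Hence $1-|N|>1/2-h\ge5h$, because $h\le1/12$. This proves the claim.

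By Lemma~\ref{lem:split}, there is a point $a$ in the western half such that the parts $W^\uparrow,W^\downarrow,W^\leftarrow$ of $W$ north, south, and west of $a$ satisfy
\[
|W^\uparrow|\ge h,\qquad |W^\downarrow|\ge\beta,\qquad |W^\leftarrow|\ge m.
\]
Note that if $p_{SW}$ supplies $W$, then $p_{SW}$ and $p_{NE}$ together already supply mass at least $1$.

\emph{Case 1: $a$ is in the northern half.}
Let $p$ be the lower of $a$ and $p_{NW}$. Its vertical cap contains $N\cup W^\uparrow$, and its horizontal cap contains $W^\leftarrow$. Take $\{p_{NE},p_{SW},p\}$, and suppose that $p_{SW}$ supplies $S$. If $p$ supplies $N\cup W^\uparrow$, the total is at least $|S|+|N|+h=1$. Otherwise, by \eqref{eq:deficit}, it is at least $1-h-u+m\ge1$.

\emph{Case 2: $a$ is in the southern half and $u<2h$.}
Take $\{p_{NE},p_{SW},a\}$, and suppose that $p_{SW}$ supplies $S$. The point $a$ supplies $W^\downarrow$ or $W^\leftarrow$, and each has mass at least $h+u$. By \eqref{eq:deficit}, the total is at least $1$.

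\emph{Case 3: $a$ is in the southern half and $u\ge2h$.}
Let $p$ be the higher of $a$ and $p_{SW}$. Its vertical cap contains $S\cup W^\downarrow$, and its horizontal cap contains $W^\leftarrow$. Take $\{p_{NW},p_{NE},p\}$. If the first two points supply $W$ and $E$, we are done. Otherwise one of them supplies $N$. The total is then at least $|N|+|S|+h=1$ or at least $|N|+m=1+u-2h\ge1$, according to the cap selected at $p$.
\end{proof}

\runin{Slab frames.}
Let $\lambda_0$ be $1$ minus the mass of the eastern half, and let $\lambda_1$ be the mass of the western half. Then $0\le\lambda_0<\lambda_1\le1$. For $\lambda\in[\lambda_0,\lambda_1]$, choose $x_1\le0\le x_2$ such that
\[
W_\lambda=\{x<x_1\}\quad\text{and}\quad E_\lambda=\{x>x_2\}
\]
have masses $\lambda$ and $1-\lambda$. Let $N_\lambda$ and $S_\lambda$ be the northern and southern parts of the slab $\{x_1\le x\le x_2\}$. This \emph{slab frame} is determined by $\lambda$ up to null sets, and it satisfies
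\[
|W_\lambda|+|E_\lambda|=1,\qquad |N_\lambda|+|S_\lambda|=1-g.
\]

For slab frames, we can relax the hypothesis $|W|+|N|\ge1$ of Lemma~\ref{lem:three}.

\begin{lemma}[Three guards in a slab frame]
\label{lem:relaxed}
If a slab frame $(N,S,W,E)$ has NW-, NE-, and SW-guards and $|W|+|N|>1-g$, then there is a secure triple.
\end{lemma}

\begin{proof}
Assume \eqref{eq:small}. By Lemma~\ref{lem:three} with $h=g$, we may also assume that $t=1-|W|-|N|$ is positive. Thus $0<t<g$ and $|E|=|N|+t>|N|$. Define
\[
t'=\begin{cases}1-|E|-|N|&\text{if this number lies in }(0,2g),\\ 0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad h=g+t+t'.
\]
We first check that
\begin{equation}
\label{eq:room}
1-|N|\ge3h.
\end{equation}
If $t'=0$, then $h<2g$, and \eqref{eq:small} applies. If $t'>0$, then adding $|W|+|N|<1$ and $|E|+|N|<1$ gives $|N|<1/2$, while $3h<12g=1/2$.

By \eqref{eq:small}, we have $|S|=1-g-|N|>6g>t+t'$. Cut $S$ by vertical lines into a western piece $S^-$ of mass $t$, a middle piece $S'$, and an eastern piece $S^+$ of mass $t'$. Then $|N|+|S'|=1-h$. Let $b$ be a highest point of $S'$. The set $S'$ is south of $b$, the set $W\cup S^-$ is west of $b$, and the set $E\cup S^+$ is east of $b$.

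\emph{Case 1: $b$ is in the western half.}
Then $(N,S',W\cup S^-,E)$ is a frame with guards $p_{NE}$ and $b$. We have $|W\cup S^-|=1-|N|$ and $|E|>|N|$. By \eqref{eq:room}, Lemma~\ref{lem:opposite} applies.

\emph{Case 2: $b$ is in the eastern half and $t'>0$.}
Then $(N,S',W,E\cup S^+)$ is a frame with guards $p_{NW}$ and $b$. We have $|E\cup S^+|=1-|N|$ and $|W|=|N|+t'>|N|$. By \eqref{eq:room}, Lemma~\ref{lem:opposite} applies with east and west exchanged.

\emph{Case 3: $b$ is in the eastern half and $t'=0$.}
Now the frame $(N,S',W,E)$ has all four guards, with $b$ as its SE-guard, and $h<2g$. If $|E|+|N|\ge1$, then Lemma~\ref{lem:three} applies with east and west exchanged, because $|N|<|E|$. Otherwise the definition of $t'$ gives $|E|+|N|\le1-2g$. It follows that
\[
|W|+|S'|=2-h-|E|-|N|>1
\qquad\text{and}\qquad
|S'|=1-g-t-|N|=|W|-g<|W|.
\]
Hence Lemma~\ref{lem:three} applies with north and south exchanged.
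\end{proof}

It remains to see which guards are present as the slab moves.

\begin{lemma}[The switch]
\label{lem:switch}
There is $\lambda_N\in[\lambda_0,\lambda_1]$ such that the slab frame has an NW-guard for every $\lambda\le\lambda_N$ and an NE-guard for every $\lambda\ge\lambda_N$.
\end{lemma}

\begin{proof}
Let $G_W$ and $G_E$ be the sets of parameters with an NW-guard and with an NE-guard, respectively.

These sets cover $[\lambda_0,\lambda_1]$. Indeed, if $N_\lambda$ is null, the two northern dummy points are guards. Otherwise, a lowest point of $N_\lambda$ lies in the slab and is a guard for the corner of its own quadrant. At $\lambda_0$ the slab has no mass in the eastern half, so $\lambda_0\in G_W$. Likewise, $\lambda_1\in G_E$.

Both sets are closed. An available point $p$ of the northeast quadrant is a guard exactly when
\[
|N_\lambda\setminus\{y>p_y\}|+|E_\lambda\setminus\{x>p_x\}|=0.
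\]
The left side is continuous in $(\lambda,p)$, and these points $p$ form a compact set. The same argument applies to $G_W$.

Finally, let $p$ be an NE-guard for $\lambda$, and let $\lambda'>\lambda$. Let $Z$ be the northern part of $E_\lambda\setminus E_{\lambda'}$. Then $E_{\lambda'}\subseteq E_\lambda$ and $N_{\lambda'}\subseteq N_\lambda\cup Z$. If $Z$ is null, then $p$ is still a guard. Otherwise, let $q$ be a lowest point of $Z$. The set $E_{\lambda'}$ is east of both $p$ and $q$, so the lower of them is an NE-guard for $\lambda'$. Thus $G_E$ is closed under increasing $\lambda$. Symmetrically, $G_W$ is closed under decreasing $\lambda$.

Two nonempty closed sets that cover an interval must intersect. Any $\lambda_N\in G_W\cap G_E$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:secure}]
Take $\lambda_N$ from Lemma~\ref{lem:switch}, and let $\lambda_S$ be the corresponding value for the southern guards. After a reflection in the horizontal axis, we may assume that $\lambda_N\le\lambda_S$. Every slab frame with $\lambda\in[\lambda_N,\lambda_S]$ then has NE- and SW-guards. There is also an NW-guard at $\lambda_N$ and an SE-guard at $\lambda_S$.

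The function $\sigma(\lambda)=|W_\lambda|+|N_\lambda|$ is continuous, and $|E_\lambda|+|S_\lambda|=2-g-\sigma(\lambda)$. If $\sigma(\lambda_N)>1-g$, apply Lemma~\ref{lem:relaxed} at $\lambda_N$. If $\sigma(\lambda_S)<1$, apply it at $\lambda_S$ after a half turn.

Otherwise $\sigma(\lambda_N)\le1-g$ and $\sigma(\lambda_S)\ge1$. There are then $\lambda'<\lambda''$ in $[\lambda_N,\lambda_S]$ with $\sigma(\lambda')=1-g$ and $\sigma(\lambda'')=1$. Since
\[
|E_{\lambda'}|+|W_{\lambda''}|=1-\lambda'+\lambda''>1,
\]
one of these two masses exceeds $1/2$, and hence exceeds $3g$. If it is $|W_{\lambda''}|$, apply Lemma~\ref{lem:opposite} at $\lambda''$, where $h=g$ and $|E_{\lambda''}|=|N_{\lambda''}|$. If it is $|E_{\lambda'}|$, apply the same lemma at $\lambda'$ after a half turn, using $|E_{\lambda'}|+|S_{\lambda'}|=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:net}}]
Put $\tau=71/143$. Choose $\eta>0$ smaller than every nonzero difference between two $x$-coordinates or two $y$-coordinates of $P$. Spread the weight of each $p\in P$ uniformly over the segment from $p$ to $p+(\eta,\eta)$. The resulting probability measure $\mu$ vanishes on horizontal and vertical lines.

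Choose $x_-<x_+$ and $y_-<y_+$ such that each of the half-planes
\[
\{x<x_-\},\qquad\{x>x_+\},\qquad\{y<y_-\},\qquad\{y>y_+\}
\]
has $\mu$-measure $\tau$. Translate so that $x_-<0<x_+$ and $y_-<0<y_+$. Let $X$ be the complement of the two strips $\{x_-<x<x_+\}$ and $\{y_-<y<y_+\}$. Each strip has measure $1/143$, so $\mu(X)\ge141/143$. Let $\nu$ be the restriction of $\mu$ to $X$, scaled to have total mass $2-g=47/24$. The scaling factor is at most
\[
\frac{47}{24}\cdot\frac{143}{141}=\frac{143}{72}.
\]
Each of the four halves thus has $\nu$-mass at most $71/72$, and $\nu$ is admissible. By Proposition~\ref{prop:secure}, its support contains a secure set $Q'$ of at most three points.

We claim that $Q'$ meets every closed rectangle $R$ with $\mu(R)>\tau$. Suppose not, and let $q\in Q'$. If $q$ is in the northeast quadrant, then $q_x\ge x_+$ and $q_y\ge y_+$. So $R$ is too heavy to lie east of $q$ or north of $q$. Since $q\notin R$, the rectangle lies west or south of $q$ and misses one of its caps. The other quadrants are symmetric. Hence $R$ misses one cap at each point of $Q'$. The union of these caps has $\nu$-mass at least $1$, and therefore $\mu$-measure at least $72/143$. This gives $\mu(R)\le\tau$, a contradiction.

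Finally, replace each point of $Q'$ by a point of $P$ on whose segment it lies, obtaining $Q\subseteq P$. Let $R$ be a rectangle of weight greater than $\tau$, and let $[a,b]\times[c,d]\subseteq R$ be the bounding rectangle of $R\cap P$. The rectangle $R'=[a,b+\eta]\times[c,d+\eta]$ contains the segments of all points of $R\cap P$. Thus $\mu(R')>\tau$, and $R'$ meets the segment of some $q\in Q$. By the choice of $\eta$, this forces $q\in[a,b]\times[c,d]$. Hence $Q$ meets $R$.
\end{proof}

\end{document}
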